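\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\sqrt{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Volume and Polarized Hodge Structures\\ for Clemens Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bar X$ be obtained from a Calabi-Yau threefold by contracting disjoint $(-1,-1)$-curves. By a theorem of C. Li, the $\partial\bar\partial$-lemma holds on every small smoothing $Y$ of $\bar X$, and the cup product polarizes $H^3(Y)$. We give a short proof that uses no mixed Hodge theory. The stationary phase formula for a quadratic form shows that the total volume of the holomorphic $3$-form, suitably normalized, has negative definite Levi form on the space of small smoothings. Both assertions, and also the degeneration of the Hodge-de Rham spectral sequence, then follow by counting dimensions.
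\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $X$ be a smooth projective threefold with $K_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. Suppose that $C_1,\dots,C_r\subset X$ are disjoint smooth rational curves with normal bundle $\cO_{\bP^1}(-1)^{\oplus2}$, and let $X\to\bar X$ contract them to nodes $p_1,\dots,p_r$. A relation $\sum_i m_i[C_i]=0$ with no vanishing coefficient guarantees that $\bar X$ can be smoothed (\cite{Fri86,Kaw92,Ran92,Tia92}). By a \emph{small smoothing} we mean a smooth fibre of the semi-universal deformation of $\bar X$ over a sufficiently small neighborhood of the base point. When the $[C_i]$ also span $H^4(X;\bC)$, the small smoothings are the \emph{Clemens manifolds}. They have $b_2=0$ and so carry no K\"ahler metric. (In this case the condition $H^1(X,\cO_X)=0$ is automatic: a holomorphic $1$-form $\alpha\ne0$ would give a nonzero class $[\alpha\wedge\bar\alpha]$ vanishing on every $C_i$.)

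Friedman \cite{Fri19} established the $\partial\bar\partial$-lemma for a general Clemens manifold. He expected it for all small smoothings, and he asked whether the Hodge structure on $H^3$ is polarized. Li \cite{Li22} settled both points. The purpose of this note is to give a simpler proof of Li's theorem. We will not need the $[C_i]$ to span $H^4(X;\bC)$, and we allow any number of relations among them.

\begin{thm}[Li]\label{thm-ddbar}
On every small smoothing $Y$ of $\bar X$ the $\partial\bar\partial$-lemma holds, and the cup product is a polarization of the weight three Hodge structure on $H^3(Y)$.
\end{thm}

Let $F^pH^k\subset H^k(Y;\bC)$ consist of the classes of closed forms whose components have types $(a,k-a)$ with $a\ge p$. By \cite[(5.21)]{DGMS}, a compact complex manifold $Y$ satisfies the $\partial\bar\partial$-lemma exactly when its Hodge-de Rham spectral sequence degenerates at $E_1$ and
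\begin{equation}\label{eq-opposed}
H^k(Y;\bC)=F^pH^k\oplus\ol{F^{k+1-p}H^k}\qquad\text{for all }k,p.
\end{equation}
Write $F^p=F^pH^3$ and $\la\alpha,\beta\ra=\int_Y\alpha\wedge\beta$. On any compact complex threefold, inspection of the integrand gives
\begin{equation}\label{eq-HR1}
\la F^1,F^3\ra=\la F^2,F^2\ra=0,\qquad \ii\la\omega,\bar\omega\ra>0\quad\text{for }0\ne\omega\in H^0(Y,K_Y).
\end{equation}
Theorem \ref{thm-ddbar} therefore amounts to the following statement.

\begin{thm}\label{thm-HR}
Let $f:\cY\to(S,0)$ be the semi-universal deformation of $\bar X$. After shrinking $S$, every smooth fibre $Y$ has the following properties. Its Hodge-de Rham spectral sequence degenerates at $E_1$, and \eqref{eq-opposed} holds. In particular $F^2\cap\ol{F^2}=0$, and $H^3(Y;\bC)$ is the direct sum of the spaces $H^{p,q}=F^p\cap\ol{F^q}$ with $p+q=3$. Finally,
\begin{equation}\label{eq-HR2}
-\ii\la\eta,\bar\eta\ra>0\qquad\text{for }0\ne\eta\in H^{2,1}.
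\end{equation}
\end{thm}

Li's proof starts from the limiting mixed Hodge structure of a semistable model, as computed in \cite{Fri19}. It uses Deligne's splitting to choose frames of the canonical extension, and then estimates their wedge product and their intersection matrix. The theorem was later generalized by Chen \cite{Che24}, Lee \cite{Lee24} and Sano \cite{San24}; Chen's results cover one-parameter smoothings of nodes in every dimension, with no Calabi-Yau condition. These proofs also rest on Steenbrink's limiting mixed Hodge structure.

We work instead with one real function on $S$, the volume
\[
V(s)=\ii\int_{Y_s}\Omega_s\wedge\ol{\Omega_s}
\]
of a holomorphic family of $3$-forms on the fibres $Y_s$. If the $i$-th node deforms as $z_1^2+\dots+z_4^2=t_i(s)$, a local computation shows that
\begin{equation}\label{eq-expansion}
V=\sum_{i=1}^r a_i\,|t_i|^2\log|t_i|+R,\qquad a_i\in C^\infty(S),\quad a_i>0,\quad R\in C^2(S).
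\end{equation}
The logarithms make the Levi form of $V$ negative in the directions that open up a node. The remaining directions are deformations of $X$, and there negativity is the Hodge-Riemann relation on $X$. But the Levi form of $V$ is the form $\ii\la\eta,\bar\eta\ra$ evaluated on the first derivatives of $[\Omega_s]$, which lie in $F^2$. This determines the signature of the cup product on $F^2$, and all of Theorem \ref{thm-HR} can be read off from that signature.

No semistable model, monodromy operator or mixed Hodge structure appears, and the topology of $Y$ is not needed. The $E_1$-degeneration, which is an input in \cite{Li22}, comes out of the same dimension count. On the other hand, the argument relies on the Calabi-Yau condition, so it does not reach the more general degenerations of \cite{Che24,Lee24,San24}. The earlier ideas on which it draws are described in Remarks \ref{rem-frame} and \ref{rem-volume}.

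\section{Data of the semi-universal deformation}

Set $n=\dim\mathrm{Ext}^1(\Omega^1_{\bar X},\cO_{\bar X})$ and $Q(z)=z_1^2+\dots+z_4^2$. We shrink $S$ around $0$ whenever convenient. The following theorem collects the deformation theory that underlies the construction of Clemens manifolds; see \cite[\S\S3--4]{Fri86} and the summary in \cite[\S2.2]{Fri19}. The smoothness of $S$ in general is proved in \cite{Kaw92,Ran92,Tia92}, and that of $B$ in \cite{Tia87,Tod89}.

\begin{thm}\label{thm-def}
\begin{enumerate}[(i)]
\item The base $S$ of the proper flat family $f:\cY\to S$ is smooth of dimension $n$. We take it to be a polydisk centered at $0\in\bC^n$.
\item A neighborhood of $p_i$ in $\cY$ is isomorphic over $S$ to
\[
U_i=\{(z,s)\in\mathbb B\times S:\ Q(z)=t_i(s)\},
\]
where $\mathbb B\subset\bC^4$ is a ball about the origin, $t_i$ is holomorphic and $t_i(0)=0$.
\item The Kuranishi family $\cX\to(B,0)$ of $X$ has smooth base. The curves $C_i$ extend over $B$ and can be contracted simultaneously. The contracted family is the pullback of $\cY$ by a holomorphic map $j:(B,0)\to(S,0)$ with $t_i\circ j=0$, and $dj$ maps $T_0B=H^1(X,T_X)$ isomorphically onto the space of locally trivial first order deformations
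\[
K=\{v\in T_0S:\ dt_1(v)=\dots=dt_r(v)=0\}.
\]
\end{enumerate}
\end{thm}

We may assume that the $U_i$ are disjoint and that $f$ is a submersion outside them. The smooth fibres are then those over $S^*=\{t_1\cdots t_r\ne0\}$. The next lemma uses only base change, semicontinuity and Serre duality for compact complex spaces (see \cite{BS76}).

\begin{lem}\label{lem-numbers}
The relative dualizing sheaf $\omega_{\cY/S}$ has a nowhere vanishing section $\Omega$. For $s\in S^*$, the numbers $h^{p,q}=\dim H^q(Y_s,\Omega^p_{Y_s})$ satisfy
\[
h^{1,0}=h^{0,1}=h^{2,0}=h^{0,2}=0,\qquad h^{3,0}=h^{0,3}=1,\qquad h^{2,1}=h^{1,2}\le n.
\]
\end{lem}

\begin{proof}
Serre duality and Hodge symmetry give $H^k(X,\cO_X)=H^0(X,\Omega_X^k)=0$ for $k=1,2$. Nodes are rational singularities, so $H^k(\bar X,\cO_{\bar X})=H^k(X,\cO_X)$ for all $k$. The contraction is small, so $\omega_{\bar X}\cong\cO_{\bar X}$. Hence $H^1(\bar X,\omega_{\bar X})=0$, and a generator of $\omega_{\bar X}$ extends by base change to a section $\Omega$. It has no zeros once $S$ is shrunk.

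On $U_i$ the sheaf $\Omega^1_{\cY/S}$ is the cokernel of $dQ:\cO\to\cO^{\oplus4}$, a map that is injective on every fibre. Thus $\Omega^1_{\cY/S}$ is flat over $S$, and $\Omega^1_{\bar X}$ has depth at least $2$ at $p_i$. A section of $\Omega^1_{\bar X}$, or of its dual, is therefore determined by its restriction to $X\setminus\bigcup C_i$, and this restriction extends to $X$ by Hartogs' theorem. Since $\Omega_X^1$ and $T_X\cong\Omega^2_X$ have no nonzero sections, we get $H^0(\Omega^1_{\bar X})=\mathrm{Hom}(\Omega^1_{\bar X},\cO_{\bar X})=0$. Together with the duality $H^{3-k}(\Omega^1_{\bar X})^*\cong\mathrm{Ext}^k(\Omega^1_{\bar X},\cO_{\bar X})$, this gives
\[
h^0(\Omega^1_{\bar X})=h^3(\Omega^1_{\bar X})=0,\qquad h^2(\Omega^1_{\bar X})=n.
\]
Semicontinuity for $\cO_\cY$ and $\Omega^1_{\cY/S}$ now yields $h^{0,0}=1$, $h^{0,1}=h^{0,2}=h^{1,0}=h^{1,3}=0$ and $h^{1,2}\le n$. The rest follows from $K_{Y_s}\cong\cO_{Y_s}$ and $h^{p,q}=h^{3-p,3-q}$.
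\end{proof}

We also need Griffiths' formula for the derivatives of $[\Omega_s]$ under the Gauss-Manin connection $\nabla$ (\cite{Gri68}). We recall the calculation, to make clear that no K\"ahler metric is involved. Consider a smooth proper family of threefolds with a relative holomorphic $3$-form $\Omega$. Lift $\Omega$ to a smooth $(3,0)$-form $\tilde\Omega$ on the total space. By Cartan's formula, the derivative of $[\Omega]$ along a vector on the base is obtained by contracting $d\tilde\Omega$ with a lift of that vector, which we take of the same type, and restricting to the fibre. Now $d\tilde\Omega$ has type $(4,0)+(3,1)$. It also lies in the ideal generated by the holomorphic $1$-forms of the base, because $\Omega$ is holomorphic. So for $v$ of type $(1,0)$,
\begin{equation}\label{eq-Griffiths}
\nabla_v[\Omega]\in F^2,\qquad \nabla_{\bar v}[\Omega]=0.
\end{equation}
If the fibre is K\"ahler, the $(2,1)$-part of $\nabla_v[\Omega]$ is, up to sign, the contraction of $\Omega$ with the Kodaira-Spencer class of $v$.

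\section{Proof of Theorem \ref{thm-HR}}

Let $\Phi(\alpha,\beta)=\ii\la\alpha,\bar\beta\ra$, which is a flat Hermitian form on $H^3$. Define $V(s)$ as in the introduction for every $s\in S$, integrating over the regular part of $Y_s$. For a real $C^2$ function $u$, denote its Levi form at $s$ by
\[
L_su(v)=\sum_{k,l}\frac{\partial^2u}{\partial s_k\partial\bar s_l}(s)\,v_k\bar v_l .
\]
On $S^*$ we have $V=\Phi([\Omega],[\Omega])$, so \eqref{eq-Griffiths} gives
\begin{equation}\label{eq-Levi}
\partial V(v)=\Phi(\nabla_v[\Omega],[\Omega]),\qquad L_sV(v)=\Phi(\nabla_v[\Omega],\nabla_v[\Omega]).
\end{equation}
The same identities hold in any other smooth family.

\begin{prop}\label{prop-negative}
The section $\Omega$ can be chosen so that $L_sV$ is negative definite for every $s\in S^*$ close to $0$.
\end{prop}

We first deduce the theorem from this proposition. Fix such an $s$ and put $Y=Y_s$. By \eqref{eq-Griffiths} and \eqref{eq-Levi}, the classes $\nabla_v[\Omega]$ form an $n$-dimensional subspace of $F^2$ on which $\Phi$ is negative definite. The class $[\Omega_s]\in F^2$ is positive for $\Phi$, and $\dim F^2\le h^{3,0}+h^{2,1}\le n+1$ by Lemma \ref{lem-numbers}. It follows that
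\begin{equation}\label{eq-signature}
\dim F^2=n+1,\quad\text{and }\Phi|_{F^2}\text{ is non-degenerate of signature }(1,n).
\end{equation}
By \eqref{eq-HR1}, an element of $F^2\cap\ol{F^2}$ is $\Phi$-orthogonal to all of $F^2$. Hence $F^2\cap\ol{F^2}=0$, and
\[
2n+2\le b_3(Y)\le\sum_{p+q=3}h^{p,q}\le2n+2.
\]
Equality holds throughout. So $H^3(Y;\bC)=F^2\oplus\ol{F^2}$, and every differential of the Hodge-de Rham spectral sequence that enters or leaves total degree $3$ is zero. By Lemma \ref{lem-numbers} and Serre duality, the $E_1$-page vanishes in total degrees $1$ and $5$. Each differential has its source or its target in odd degree, so the spectral sequence degenerates at $E_1$.

In particular $F^1$ has codimension $h^{0,3}=1$. It does not contain $[\ol{\Omega_s}]$, by \eqref{eq-HR1}, so $H^3(Y;\bC)=F^1\oplus\ol{F^3}$. This proves \eqref{eq-opposed} for $k=3$. For $k\ne3$ it is trivial, since $h^{p,q}=0$ whenever $p+q\ne3$ and $p\ne q$.

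Lastly, \eqref{eq-HR1} shows that $H^{2,1}=F^2\cap\ol{F^1}$ is $\Phi$-orthogonal to the positive vector $[\Omega_s]$. By \eqref{eq-signature}, $\Phi$ is negative definite on $H^{2,1}$, which is \eqref{eq-HR2}. Theorem \ref{thm-HR} is thus reduced to Proposition \ref{prop-negative}.

\begin{rem}\label{rem-frame}
The frame of $F^2$ formed by $[\Omega]$ and its derivatives is the one used by Friedman \cite{Fri19}, who studied its wedge product with the conjugate frame. The mechanism behind the sign, namely a dominant logarithm in the smoothing direction and the Hodge-Riemann relation of $X$ in the others, was found by Li \cite{Li22} with a different frame. Our point is that the Gram matrix of Friedman's frame consists of derivatives of $V$. Since $V$ is the integral of an explicit density, it can be computed one node at a time with a partition of unity.
\end{rem}

We now describe the contribution of one node. On the level sets $Z_t=\{z\in\bC^4\setminus\{0\}:Q(z)=t\}$, let $\sigma$ be the holomorphic $3$-form determined by $dQ\wedge\sigma=dz_1\wedge\dots\wedge dz_4$. Let $\nu_t$ be the measure $\frac{\ii}{8}\sigma\wedge\bar\sigma$ on $Z_t$. With this normalization, integrating against $\nu_t$ and then against Lebesgue measure in $t$ gives the Lebesgue integral over $\bC^4$. Put $g(t)=|t|^2\log|t|$, with $g(0)=0$.

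\begin{lem}\label{lem-local}
Let $\varphi\in C_c^\infty(\bC^4\times\bC^n)$ and $I(t,s)=\int_{Z_t}\varphi(z,s)\,d\nu_t(z)$. This integral converges for all $(t,s)$, and
\[
I(t,s)-\frac{\pi^3}{8}\varphi(0,s)\,g(t)
\]
is of class $C^2$ on $\bC\times\bC^n$.
\end{lem}

We postpone the proof of the lemma to the end of the section.

\begin{proof}[Proof of Proposition \ref{prop-negative}]
\emph{Step 1: the expansion \eqref{eq-expansion}.} On $U_i$ the form $\sigma$ generates $\omega_{\cY/S}$. After shrinking $\mathbb B$ and $S$ we can therefore write $\Omega=u_i(z,s)\sigma$, with $u_i$ holomorphic and nowhere zero on $\mathbb B\times S$. Choose a real $\psi\in C_c^\infty(\mathbb B)$ equal to $1$ near $0$. Let $\psi_i$ be the function on $\cY$ equal to $\psi(z)$ on $U_i$ and to $0$ elsewhere. Then
\[
V(s)=\sum_i\int_{Z_{t_i(s)}}8\psi|u_i|^2\,d\nu_{t_i(s)}+\ii\int_{Y_s}\Big(1-\sum_i\psi_i\Big)\Omega_s\wedge\ol{\Omega_s}.
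\]
The last term is smooth in $s$, because $f$ is proper and is a submersion along the support of the integrand. Applying Lemma \ref{lem-local} to $8\psi|u_i|^2$, cut off in $s$, we obtain \eqref{eq-expansion} with $a_i(s)=\pi^3|u_i(0,s)|^2$.

In particular $V$ is $C^1$. Replace $\Omega$ by $e^{\ell(s)}\Omega$, where $\ell$ is the linear form $-\partial V(0)/V(0)$. We then have $\partial V(0)=0$, and from now on \eqref{eq-expansion} refers to this choice of $\Omega$.

\smallskip
\emph{Step 2: $L_0R$ is negative definite on $K$.} Let $0\neq v\in K$, and write $v=dj(w)$ as in Theorem \ref{thm-def}(iii). The pullback of $\Omega$ extends across the contracted curves, by Hartogs' theorem, to a relative holomorphic $3$-form $\Omega'$ on $\cX\to B$. Its volume function is $V\circ j$, which equals $R\circ j$ because $t_i\circ j=0$. Put $\eta=\nabla_w[\Omega']\in H^{3,0}(X)\oplus H^{2,1}(X)$. Formula \eqref{eq-Levi} for the family $\cX$ gives
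\[
\Phi(\eta,[\Omega'_0])=\partial V(0)(v)=0,\qquad \Phi(\eta,\eta)=L_0(R\circ j)(w)=L_0R(v).
\]
The first equality says that $\eta\in H^{2,1}(X)$. Moreover $\eta\ne0$, since contraction with $\Omega_0'$ is an isomorphism $H^1(X,T_X)\to H^1(X,\Omega_X^2)$. As $H^5(X;\bC)=0$, the class $\eta$ is primitive. The Hodge-Riemann relation on the projective manifold $X$ now gives $L_0R(v)<0$.

\smallskip
\emph{Step 3: all directions.} For $t\ne0$ we have $\partial_tg=\bar t(\log|t|+\frac12)$ and $\partial_t\partial_{\bar t}g=1+\log|t|$. Both $g$ and $\partial_tg$ tend to $0$ with $t$. So in the Levi form of \eqref{eq-expansion}, every term containing a derivative of some $a_i$ tends to $0$ with $s$. Since $R$ is $C^2$, we find that
\begin{equation}\label{eq-leading}
L_sV(v)=\sum_{i=1}^r a_i(s)\big(1+\log|t_i(s)|\big)\,|(dt_i)_s(v)|^2+L_0R(v)+o(1)
\end{equation}
as $s\to0$ in $S^*$, uniformly for unit vectors $v\in\bC^n$.

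Suppose that there were points $s_m\to0$ in $S^*$ and unit vectors $v_m$ with $L_{s_m}V(v_m)\ge0$. Passing to a subsequence, let $v_m\to v$. Each coefficient $a_i(s_m)(1+\log|t_i(s_m)|)$ tends to $-\infty$, while $L_0R(v_m)$ stays bounded. Hence \eqref{eq-leading} forces $(dt_i)_{s_m}(v_m)\to0$ for all $i$, so that $v\in K$. The sum in \eqref{eq-leading} is eventually nonpositive, so we also get $L_0R(v)\ge0$. This contradicts Step 2.
\end{proof}

\begin{rem}\label{rem-volume}
For projective Calabi-Yau manifolds, $-\log V$ is the potential of the Weil-Petersson metric (\cite{Tia87,Tod89}), whose logarithmic behavior at a conifold point is well known from period computations (see \cite{CGH90}). In the non-K\"ahler setting, Lee \cite{Lee24} deduces the positivity of this metric from the Hodge-Riemann relation; we have argued in the opposite direction. Asymptotic expansions of fibre integrals exist for arbitrary singularities by Barlet \cite{Bar82}, and their link with oscillatory integrals is classical. Lemma \ref{lem-local} is an elementary case, in which we need the sign of the first singular term and the dependence on parameters.
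\end{rem}

It remains to prove the local lemma.

\begin{proof}[Proof of Lemma \ref{lem-local}]
We take Fourier transforms in $t\in\bC=\bR^2$, writing $\lambda$ for Lebesgue measure. By Fubini's theorem $I(\cdot,s)$ is integrable, and
\[
\hat I(\xi,s)=\int_\bC e^{-\ii\,\mathrm{Re}(\bar\xi t)}I(t,s)\,d\lambda(t)=\int_{\bC^4}e^{-\ii\,\mathrm{Re}(\bar\xi Q(z))}\varphi(z,s)\,d\lambda(z).
\]
Write $\xi=\rho e^{\ii\theta}$ and $z=e^{\ii\theta/2}(x+\ii y)$ with $x,y\in\bR^4$. Then $\mathrm{Re}(\bar\xi Q(z))=\rho(|x|^2-|y|^2)$. For this quadratic form, which has signature zero, the stationary phase formula \cite[Lemma 7.7.3]{Hor} reads
\[
\Big|\int_{\bR^8}e^{-\ii\rho(|x|^2-|y|^2)}u\,dx\,dy-\frac{\pi^4}{\rho^4}u(0)\Big|\le\frac{C}{\rho^{5}}\sum_{|\alpha|\le7}\|\partial^\alpha u\|_{L^2},\qquad u\in C_c^\infty(\bR^8).
\]
Hence $\hat I(\xi,s)=\pi^4\varphi(0,s)|\xi|^{-4}+O(|\xi|^{-5})$ as $\xi\to\infty$, uniformly in $s$. This estimate may be differentiated in $s$, since it applies equally to the $s$-derivatives of $\varphi$.

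On the other hand $\Delta g=4+4\log|t|$, so $\Delta^2g=8\pi\delta_0$. Let $\chi\in C_c^\infty(\bC)$ equal $1$ near $0$. Then $\Delta^2(\chi g)-8\pi\delta_0\in C_c^\infty(\bC)$, and so $\widehat{\chi g}(\xi)=8\pi|\xi|^{-4}+O(|\xi|^{-5})$. The leading terms therefore cancel in the Fourier transform of
\[
E(t,s)=I(t,s)-\frac{\pi^3}{8}\varphi(0,s)\chi(t)g(t).
\]
That is, $\hat E$ and each of its $s$-derivatives are $O((1+|\xi|)^{-5})$, uniformly in $s$. Since $|\xi|^2(1+|\xi|)^{-5}$ is integrable on $\bR^2$, the inverse transform $\tilde E$ of $\hat E$ is $C^2$ in $(t,s)$. For each $s$ we have $E=\tilde E$ for almost every $t$. As $(1-\chi)g$ is smooth, the lemma will follow once we know that $I$ is finite and continuous in $t$.

The map $Q$ is a submersion away from the origin. So continuity is clear at $t\ne0$, and it is clear at $t=0$ too if $\varphi$ vanishes near $z=0$. In particular $E=\tilde E$ for all $t\ne0$, which shows that $I(\cdot,s)$ is bounded on $\bC\setminus\{0\}$. Taking for $\varphi$ a cut-off function, we get $\nu_t(\{|z|\le1\})\le C$ for all $t\ne0$. The dilation $z\mapsto\epsilon z$ multiplies $\sigma$ by $\epsilon^2$, so
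\[
\nu_t(\{|z|\le\epsilon\})=\epsilon^4\,\nu_{t/\epsilon^2}(\{|z|\le1\})\le C\epsilon^4 .
\]
After enlarging $C$ this holds for $t=0$ as well, because the same scaling gives $\nu_0(\{|z|\le1\})=\sum_{k\ge0}16^{-k}\,\nu_0(\{\frac12<|z|\le1\})<\infty$. Thus cutting $\varphi$ off inside $\{|z|\le\epsilon\}$ changes $I$ by $O(\epsilon^4)$, uniformly in $t\in\bC$. So $I(\cdot,s)$ is a uniform limit of continuous functions.
\end{proof}

\end{document}
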